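# Galois action on almost all valency classes of genus zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how valency classes of dessins d'enfants of genus zero decompose into Galois orbits. Fix the ramification indices greater than one above $1$, and the number of points above $0$ and $\infty$. We prove that, for almost all coprime choices of the indices at the latter points, the valency class is a single Galois orbit. When these indices have a common divisor, a tuple of roots of unity is almost always a complete invariant. For diameter four trees this is Hilbert's irreducibility theorem. Once two points above $1$ are ramified, the classes have unbounded size and that theorem no longer applies. The proof combines the Hodge index theorem, a lower bound for heights, and a description of the wild ramification at the primes dividing a partial sum of the indices.

## Contents

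1. Valency classes of genus zero.
2. Fundamental equations.
3. A criterion for conjugacy.
4. Distances at the finite places, good reduction.
5. Distances at the infinite place.
6. A lower bound for the orbits.
7. Reduction at a resonant prime.
8. Wild ramification.
9. Regular primes, proof of the theorem.

## 1 Valency classes of genus zero

Fix $n\ge3$ and positive integers $m_1,\dots,m_k$ with sum $n-2$. A **type** is a vector $a=(a_1,\dots,a_n)$ of nonzero integers with sum zero. A **marked dessin** of type $a$ is an isomorphism class of data $(\beta;x_1,\dots,x_n;z_1,\dots,z_k)$, where the $x_i,z_j$ are distinct points of $\mathbf P^1(\overline{\mathbf Q})$ and $\beta$ is a rational function such that

i) $\operatorname{div}\beta=\sum a_ix_i$;

ii) $\beta-1$ vanishes to order $m_j+1$ at $z_j$.

By the Riemann–Hurwitz formula, $\beta$ has no other ramification. The finite set $V(a)$ of marked dessins carries an action of $G_{\mathbf Q}=\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q)$. Forgetting the marking maps it equivariantly onto a **valency class**. Every valency class of genus zero that is ramified above $1$ arises in this way.

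Plane trees are the case $a_1,\dots,a_{n-1}>0$. The degree is then $d=-a_n$, and the classical enumeration [LZ] gives
$$|V(a)|=(n-2)!\,\frac{(d-n+1)!}{(d-n-k+2)!}\sim (n-2)!\,d^{\,k-1}.$$
Diameter four trees are those with $k=1$.

Put $g=\gcd(a_1,\dots,a_n)$ and write $\beta=\beta_1^g$ with $\beta_1(z_1)=1$. The tuple
$$\theta=(\beta_1(z_2),\dots,\beta_1(z_k))\in\mu_g^{k-1}$$
depends equivariantly on the marked dessin. A property holds for **almost all** types if, among the types with $\max|a_i|\le N$, the proportion having it tends to $1$ as $N\to\infty$.

**1.1 Theorem.** *Fix $n$ and $m_1,\dots,m_k$. For almost all types $a$, two elements of $V(a)$ are Galois conjugate if and only if their tuples $\theta$ are. In particular, for almost all types with $g=1$, the valency class is a single Galois orbit.*

Trees account for a positive proportion of the types, so we obtain:

**1.2 Corollary.** *Fix the number of black vertices and the white valencies greater than one. For almost all coprime choices of the black valencies, all plane trees with these valencies are Galois conjugate.*

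The decomposition of valency classes is singled out as a central question by Zapponi in [Z2]. That paper proves transitivity for many classes of diameter four trees with black valencies $(1,\dots,1,a,b)$, by finding one prime whose decomposition group is already transitive. Much other work concerns classes that split, or classes with one element; see [LZ], [PZ] and the recent [Si]. Exceptions in Theorem 1.1 do occur. Diameter four trees with five distinct black valencies form at least two orbits when the product of these valencies, multiplied by their sum, is a square [Z1].

The closest precedent we know is Borisov's theorem [B] that almost all $abc$-trinomials are irreducible apart from their double root. We know of no earlier proof of generic transitivity for arbitrary $n$ and $m_j$. Theorem 1.1 is a density statement, and it does not decide the conjecture of [Z2] on the thin family $(1,\dots,1,a,b)$.

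The proof deforms the residues of $d\beta/\beta$ while keeping the exponents $a_i$ in the equations $\beta(z_j)=\beta(z_1)$. This makes $V(a)$ a fiber of a covering, which itself depends on $a$. Two different orbits in this fiber cannot both stay isolated over large adelic discs (§3). The complex discs have radius about $N$ (§5). Most $p$-adic discs have radius $1$, either because of good reduction (§4) or because inertia permutes the points that merge (§§7–8). No orbit is small enough to be concentrated on the remaining points (§6).

## 2 Fundamental equations

Let $H$ be the moduli space of differentials $\omega$ on $\mathbf P^1$ with divisor $\sum m_jz_j-\sum x_i$, the points being labelled and distinct. With $(x_1,x_2,x_n)=(0,1,\infty)$ we have
$$\omega=\lambda\,\frac{\prod_j(z-z_j)^{m_j}}{\prod_{i<n}(z-x_i)}\,dz .$$
Thus $H$ is an affine space of dimension $n+k-2$ over $\mathbf Z$, with $\lambda$ and the differences of the points inverted. Put
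$$\alpha_i=\operatorname{res}_{x_i}\omega,\qquad u_{ij}=\frac{z_j-x_i}{z_1-x_i},\qquad F_j=\prod_{i<n}u_{ij}^{a_i}\qquad(i<n,\ 2\le j\le k).$$
These define $\alpha:H\to\mathbf A^{n-1}$ and $F:H\to\mathbf G_m^{k-1}$. We identify $a$ with $(a_1,\dots,a_{n-1})$ and set
$$Y=\alpha^{-1}(a),\qquad Z=F^{-1}(1).$$
The variety $Y$ is an isoresidual fiber, as in [GT]. On it, $\omega=d\beta/\beta$ with $\operatorname{div}\beta=\sum a_ix_i$. We normalize $\beta(z_1)=1$, so that $F_j=\beta(z_j)$. Hence $V(a)=Y\cap Z$.

The next lemma is the algebraic form of period coordinates.

**2.1 Lemma.** *Let $\omega$ be a differential on $\mathbf P^1$, in characteristic zero or greater than the orders of its zeros and poles. Consider a first order deformation preserving these orders. Suppose that $\dot\omega=d\psi$, where the poles of $\psi$ are bounded by those of $\omega$, and $\psi$ has the same value at all zeros of $\omega$. Then the deformation is induced by a vector field on $\mathbf P^1$.*

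**Proof.** We may take the common value to be $0$. At a zero of order $m$, the form $\dot\omega$ has order at least $m-1$, so $\psi$ has order at least $m$. Therefore $\psi/\omega$ is a regular vector field. The Lie derivative of $\omega$ along it is $d\psi$. ∎

**2.2 Proposition.** *In characteristic zero or greater than $n$, the forms $d\alpha_i$ $(i<n)$ and $\sum_i\alpha_i\,d\log u_{ij}$ $(j\ge2)$ are a basis of every cotangent space of $H$.*

**Proof.** If $\dot\alpha=0$, then $\dot\omega=d\psi$ with $\psi=-\sum\alpha_i\dot x_i/(z-x_i)$. Since $\omega$ vanishes at the $z_j$, the remaining forms take the values $\psi(z_j)-\psi(z_1)$. Apply Lemma 2.1. ∎

The determinant of these forms is thus a unit over $\mathbf Z[1/n!]$. It is therefore a constant unit times a monomial in $\lambda$ and the differences. At a point of $V(a)$ it is the Jacobian of $(\alpha,F)$. In characteristic zero, $Y$ is smooth of dimension $k-1$, the map $F|_Y$ is étale, and $\alpha|_Z$ is étale along $V(a)$. By Bézout's theorem, the fibers of $F|_Y$ have $O(\max|a_i|^{k-1})$ points.

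If $k=1$, then $V(a)$ is a fiber of the fixed étale map $\alpha$, whose source is irreducible. Theorem 1.1 then follows from Hilbert's theorem, since thin sets have density zero [Se]. **From now on $k\ge2$.**

The functions $\prod_iu_{ij}^{a_i/g}$ split $Z$ into disjoint closed subsets $Z_\theta$, with $\theta\in\mu_g^{k-1}$.

**2.3 Proposition.** *If $d=\sum|a_i|/(2g)$ is at least $k$, each $Z_\theta$ is geometrically irreducible.*

**Proof.** Take general points $x_i$, and let $\beta_1$ have divisor $\sum(a_i/g)x_i$. Apply Proposition 2.2 to $a/g$ and to every partition of $n-2$. By dimension, the critical points of $\beta_1$ other than the $x_i$ are simple. By étaleness, no ratio of two of their critical values lies in $\mu_g$.

Suppose $\beta_1=f_1\circ f_2$ with $\deg f_2>1$. Then $f_1$ can be branched only above $0$ and $\infty$, so its degree divides every $a_i/g$ and equals $1$. The monodromy group of $\beta_1$ is thus primitive. It contains a transposition, so it is $\mathfrak S_d$.

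The coverings $\beta_1=\eta t$ of the $t$-line, for $\eta\in\mu_g$, have disjoint branch loci outside $0,\infty$. Their joint monodromy contains a transposition supported in each factor, and hence is $\mathfrak S_d^{\,g}$. So the tuples of distinct points with $\beta_1(z_j)=\theta_j\beta_1(z_1)$ form an irreducible curve.

Finally, every component of $Z_\theta$ has dimension at least $n-1$, and the projection to the $n-1$ coordinates $(\lambda,x,z_1)$ is quasi-finite. Every component therefore dominates the space of the $x_i$, and there is only one. ∎

## 3 A criterion for conjugacy

Let $v$ be a place of $\mathbf Q$, and view $V(a)$ in $Z(\mathbf C_v)$. Let $B_v(R)$ be the open polydisc $|\alpha_i-a_i|_v<R$ $(i<n)$. The radius $R$ is **admissible** for $\xi\in V(a)$ if there exist

- an analytic space $U$, finite and flat over $B_v(R)$, or over the complement in $B_v(R)$ of a hyperplane not containing $a$;
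- a morphism $U\to Z^{\rm an}$ compatible with $\alpha$, such that the image of the fiber above $a$ contains $\xi$ and consists of Galois conjugates of $\xi$.

For example, $R$ is admissible if $\alpha|_Z$ has a section through $\xi$ over $B_v(R)$. Given admissible radii $R_v(\xi)$, equal to $1$ for all but finitely many $v$, we attach to each Galois orbit $O$ the number
$$c(O)=\frac1{|O|}\sum_v\sum_{\xi\in O}\log R_v(\xi).$$

The following proposition adapts the connectedness arguments of Ihara [I] and Bost [Bo]. It uses the Hodge index theorem of Faltings and Hriljac in its adelic form [YZ, Theorem 1.3]: *on a smooth projective geometrically connected curve over a number field, an integrable adelic line bundle of degree zero has nonpositive self-intersection.*

**3.1 Proposition.** *Suppose that $Z_\theta$ is geometrically irreducible. Then at most one orbit meeting $Z_\theta$ has $c(O)>0$.*

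**Proof.** Suppose that $O_1\ne O_2$ both do, and put $E_i=O_i\cap Z_\theta$.

We first pass to a curve. Blow up $V(a)$ in $Z_\theta$ and project from $a$ to $\mathbf P^{n-2}$. Since $\alpha|_Z$ is étale along $V(a)$, each exceptional divisor is a section in the smooth locus. The generic fiber is irreducible with a smooth rational point, hence geometrically irreducible. Tuples of roots of unity are Zariski dense. So there is a line $\alpha_i=a_i+s\zeta_i$, with roots of unity $\zeta_i$, whose preimage in $Z_\theta$ is an irreducible curve.

Let $C$ be its smooth projective model. We work over a Galois number field $K$ over which all these data and all points of $E_i$ are defined. These points are simple zeros of $s$. The line meets $B_v(R)$ in the disc $|s|<R$. We may assume that the radii are constant on orbits of decomposition groups and, after slightly shrinking finitely many, that the $p$-adic ones lie in $p^{\mathbf Q}$.

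Fix a place of $K$. For $\xi\in E_i$, let $\Omega(\xi)$ be the component of $\{|s|<R_v(\xi)\}\subset C^{\rm an}$ containing $\xi$. We claim that all zeros of $s$ in $\Omega(\xi)$ belong to $E_i$. Restrict $U$ to the line and to $Z_\theta$, and normalize it. The result maps finitely to the preimage in $C^{\rm an}$ of the disc, possibly punctured at one point $s\neq0$. Its image is open and closed, which proves the claim.

Any two of the sets $\Omega(\xi)$ are nested or disjoint. By the claim, those attached to $E_1$ are disjoint from those attached to $E_2$. On each maximal set attached to $E_i$, of radius $R$, put $G_i=\log(R/|s|)$, and put $G_i=0$ elsewhere. This is a continuous semipositive Green function for $E_i$, and its curvature is supported on the boundaries of these sets. At almost all places the sets are residue discs, and $G_i$ comes from a fixed model. We obtain integrable adelic divisors $\widehat E_1,\widehat E_2$.

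Both Green functions vanish on the supports of both curvatures, and $G_1$ vanishes on $E_2$. Hence $\widehat E_1\cdot\widehat E_2=0$. Trivializing $\mathcal O(E_i)$ along $E_i$ by $1/s$, we get
$$\widehat E_i^{\,2}\ \ge\ [K:\mathbf Q]\,|E_i|\,c(O_i)>0 .$$
So $|E_2|\widehat E_1-|E_1|\widehat E_2$ has degree zero and positive self-intersection, a contradiction. ∎

## 4 Distances at the finite places, good reduction

For a nonempty proper subset $T$ of $\{1,\dots,n\}$ put $a_T=\sum_{i\in T}a_i$. As in [Z2, §7], the relevant primes are the divisors of
$$\Delta=\prod_{\emptyset\ne T\subset\{1,\dots,n-1\}}a_T .$$
Fix $\delta>0$. A type with $\max|a_i|\le N$ is **balanced** if $g\le1/\delta$ and $|a_T|\ge\delta N$ for all $T$. From now on $a$ is balanced and $N$ is large. The constants $C$, and all implied constants, depend only on $\delta$ and the $m_j$.

Define $\overline Y\supset Y$ by the same equations $\alpha=a$, but allow the $z_j$ to coincide with each other. Each added stratum is a variety $Y$ for a shorter partition. So $\overline Y$ is a local complete intersection of pure dimension $k-1$.

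Let $K$ be a complete algebraically closed non-archimedean field of characteristic zero. A point of $\overline Y(K)$ is **unitary** if all $|F_j|=1$. For such a point, let $\Sigma$ be the tree spanned by the $x_i$ in the Berkovich line. Its vertices are its branch points, and its **legs** are its unbounded edges. An edge separates a set $T$ of indices from its complement, and $\log|\beta|$ has slope $\pm a_T$ along it. Off $\Sigma$, the function $|\beta|$ is locally constant. Thus every $z_j$ retracts to a point of $\Sigma$ where $|\beta|=1$.

At the point defined by a disc of radius $R$, put $\|f\,dz\|=R\,|f|$. This does not depend on the coordinate. Let $\ell=-\log\|\omega\|$, which is essentially the different function of [CTT], and let $L=\max_\Sigma\ell$.

**4.1 Lemma.** *The function $\ell$ is piecewise linear on $\Sigma$, with integer slopes.*

*i) On an edge attached to $T$ we have $0\le\ell\le-\log|a_T|$. Equality holds on the right wherever $\ell$ is locally constant. In particular $L\le-\log|\Delta|$.*

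*ii) At a point of $\Sigma$ of valency $s$, to which zeros of total order $m$ retract, the outgoing slopes of $\ell$ along $\Sigma$ add up to $s-2-m$.*

**Proof.** We have $\|d\beta\|\le|\beta|$, so $\ell\ge0$. On the annulus defined by the edge, $\omega=\sum c_lz^l\,dz/z$ with $c_0=\pm a_T$, and $\|\omega\|=\max|c_lz^l|$. This gives i). The slope of $\ell$ in any direction is one plus the total order of $\omega$ at the points lying in that direction. All the orders add up to $-2$, which gives ii). ∎

**4.2 Proposition.** *At a unitary point, $\log|x_i-x_{i'}|$ and $\log|x_i-z_j|$ are $O(L)$ for distinct $i,i'<n$ and all $j$. At a point of $V(a)$ the same holds for $\log|z_j-z_{j'}|$, and zeros retracting to a point where $\ell=0$ lie in different directions from it.*

**Proof.** Subdivide $\Sigma$ at the retractions of the zeros. Then $\ell$ is linear on each segment, and a segment of nonzero slope has length at most $L$. Remove the open segments of slope zero, which include the unbounded ones. Each remaining piece has diameter $O(L)$.

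Summing 4.1 ii) over a piece gives $\sum m=\sum(s-2)$, so some zero retracts to it. Hence $\log|\beta|=O(NL)$ on every piece. Along a removed segment, the slope of $\log|\beta|$ is at least $\delta N$ in absolute value. A bounded removed segment therefore has length $O(L)$. The differences are cross-ratios, so this proves the first assertion.

Now take a point of $V(a)$. Suppose that the paths from two zeros to $\Sigma$ share a segment. Move along it towards $\Sigma$. The slope of $\log|\beta-1|$ is at least $\sum(m_j+1)$, and that of $\log\|d\beta\|$ is $1+\sum m_j$, the sums running over the zeros in the current disc. So $\log(|\beta-1|/\|d\beta\|)$ has slope at least $1$. This function is nonnegative, and on arrival at $\Sigma$ it is at most $\ell$. The shared segment thus has length at most that value of $\ell$. ∎

**4.3 Corollary.** *The map $F:\overline Y\to\mathbf G_m^{k-1}$ is finite and flat over $\mathbf Q$, of degree $O(N^{k-1})$.*

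**Proof.** In residue characteristic zero $L=0$, so Proposition 4.2 verifies the valuative criterion of properness. The map is affine, hence finite. Its source is Cohen–Macaulay and its target is smooth of the same dimension, so it is flat. The degree was bounded in §2. ∎

**4.4 Corollary.** *Let $\xi\in V(a)$. For $p>n$, the radius $e^{-CL}$ is admissible at $p$. For $p\le n$, a constant multiple of it is admissible. In particular the radius $1$ is admissible if $p\nmid n!\,\Delta$.*

**Proof.** The differences and $\lambda=-a_n$ have absolute values $e^{O(L)}$. On an open polydisc of radius $e^{-O(L)}$ around $\xi$, they change only by factors congruent to $1$. There $(\alpha,F)$ is analytic and bounded by $e^{O(L)}$. By §2 its Jacobian at $\xi$ has absolute value $e^{O(L)}$, up to a constant factor when $p\le n$.

A power series map of the open unit polydisc, with integral coefficients and Jacobian $J$ at the origin, has an inverse on the open polydisc of radius $|J|^2$. Apply this after rescaling, and restrict the inverse to $F=1$. ∎

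## 5 Distances at the infinite place

For $\xi\in V(a)\subset H(\mathbf C)$, let $\eta(\xi)$ be the minimum of $1$ and the distances $|z_j-z_{j'}|$.

**5.1 Proposition.** *The distances $|x_i-x_{i'}|$ and $|x_i-z_j|$, for distinct $i,i'<n$, lie between two positive constants. Moreover:*

*i) $\eta(\xi)\gg1/N$, and at most $O(tN^{k-1})$ elements of $V(a)$ have $\eta(\xi)\le t$;*

*ii) the radius $C^{-1}N\eta(\xi)^C$ is admissible at infinity.*

**Proof.** Suppose that the configuration $(x_i)$ degenerates along a sequence of balanced types and dessins. We may assume that it tends to a singular stable curve and that $a/N\to b$, where all $b_T\ne0$. On each component, $\omega/N$ tends to a form with simple poles at all the special points, with residues of the form $b_T$. This form has a zero, so some $z_j$ tends to a nonspecial point of the component.

Take two such points on adjacent components. The real part of the integral of $\omega/N$ between them is $\pm(a_T/N)\log|\epsilon|+O(1)$, where $\epsilon\to0$ is the smoothing parameter of the node. But it is zero, because $\beta=1$ at both ends. Hence $(x_i)$ stays in a compact set. The residues of $\omega/N$ are bounded above and below, so its zeros stay away from its poles.

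i) The set $\Gamma=\{|\beta|=1\}$ is a plane graph with vertices $z_j$. Its faces are discs, one around each $x_i$, so it is connected. In the metric $|\omega|/2\pi$, the faces are half-cylinders of circumference $|a_i|$ and the edges have positive integer lengths. The labelled graph, for which there are $O(1)$ choices, and the lengths determine $\xi$.

The lengths of the $k-1$ edges of a spanning tree determine the others, since the other edges are dual to a spanning tree of the dual graph. Every edge that is not a loop lies in a spanning tree. So $O(lN^{k-2})$ dessins have a non-loop edge of length at most $l$.

If $\eta(\xi)$ is small, two vertices are joined by a path of length $O(N\eta(\xi))$. Projecting it to $\Gamma$ along the cylinders does not increase its length, and the projection covers a non-loop edge. This proves i).

ii) Use the variables $(\lambda/N,x,z)$. On a polydisc of radius $\gg\eta(\xi)$ around $\xi$, the map $(\alpha/N,N^{-1}\log F)$ is holomorphic and bounded. By §2 its Jacobian at $\xi$ is $\gg\eta(\xi)^C$. By Cauchy's estimates and the inverse function theorem, it has an inverse on a polydisc of radius $\gg\eta(\xi)^{C'}$. Restrict this inverse to $\log F=0$. ∎

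## 6 A lower bound for the orbits

We use Delsinne's relative version [D, Théorème 1.6] of a theorem of Amoroso and David [AD]. *If $\gamma_1,\dots,\gamma_r$ are multiplicatively independent algebraic numbers generating an extension of degree $D$ of $\mathbf Q^{\rm ab}$, then their Weil heights satisfy*
$$\prod \operatorname{ht}(\gamma_i)\ \ge\ \frac{c(r)}{D(\log3D)^{\kappa(r)}},$$
*with positive constants depending only on $r$.* Comparing such a bound with Bézout's theorem is an idea of Bombieri, Masser and Zannier [BMZ].

**6.1 Proposition.** *For all but $o(N^{n-1})$ balanced types, every Galois orbit in $V(a)$ has at least $N^{k-1}(\log N)^{-C}$ elements.*

**Proof.** Call a quantity *small* if it is at most $(\log N)^C$ for a suitable $C$. Let $\xi\in V(a)$ have degree $d\ll N^{k-1}$. By Propositions 4.2 and 5.1, $\operatorname{ht}(u_{ij}(\xi))\ll\log N$. Let $\Lambda$ be the lattice of those $v\in\mathbf Z^{n-1}\otimes\mathbf Z^{k-1}$ with $u(\xi)^v=1$. It contains $a\otimes\mathbf Z^{k-1}$.

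*First step: $\det\Lambda/d$ is small.* Let $\Lambda'$ be the saturation of $\Lambda$, and $w=[\Lambda':\Lambda]$. The field $\mathbf Q(\xi)$ contains $\mu_w$, so $\xi$ has degree at most $d/\varphi(w)$ over $\mathbf Q^{\rm ab}$. The function $\operatorname{ht}(u^v)$ extends to a seminorm vanishing on $\Lambda_{\mathbf R}$. It is therefore $\ll\log N\cdot\operatorname{dist}(v,\Lambda_{\mathbf R})$.

The integer lattice projects to a lattice of covolume $1/\det\Lambda'$ in the orthogonal complement of $\Lambda_{\mathbf R}$. Minkowski's second theorem gives multiplicatively independent monomials whose heights have product at most $(\log N)^C/\det\Lambda'$. By Delsinne's theorem, $\varphi(w)\det\Lambda'/d$ is small. This is also clear when $\Lambda$ has full rank. Since $w/\varphi(w)\ll\log N$, the claim follows.

Let $s$ be the rank of $\Lambda$. If $s=k-1$, then $\det\Lambda\gg(N/g)^{k-1}$ and we are done. We show that if $s\ge k$, then $a$ lies on one of a small number of hypersurfaces of small degree, depending only on $N$ and the fixed data. These contain $o(N^{n-1})$ types.

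*Second step: many small relations.* Let $v_1,\dots,v_s$ realize the successive minima of $\Lambda$, so that $\prod|v_i|\ll\det\Lambda$. Since $F|_Y$ is étale, the conjugates of $\xi$ are isolated solutions on $Y$ of the equations $u^{v_i}=1$. On a variety of dimension $e$, the number of isolated solutions of a system is at most the degree of the variety times the product of the $e$ largest degrees of the equations. Hence $d\ll|v_{s-k+2}|\cdots|v_s|$, and $v_1$ is small.

For each small $v\ne0$, cut the hypersurface $\{u^v=1\}$ of $H$ by $k-1$ very general hyperplanes. The image of the result under $\alpha$ lies in a hypersurface of degree $O(|v|)$. That hypersurface contains every type for which $u^v=1$ on a whole component of $Y$. Discard these types.

Then $Y\cap\{u^{v_1}=1\}$ has dimension $k-2$, and so
$$d\ll|v_1|\,|v_{s-k+3}|\cdots|v_s|.$$
Therefore $v_1,\dots,v_{s-k+2}$ are all small. Their span $E$ has codimension $k-2$ in $\Lambda_{\mathbf Q}$, so it meets $a\otimes\mathbf Q^{k-1}$ nontrivially.

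*Third step.* There is a small number of tuples $(v_1,\dots,v_{s-k+2})$; fix one. The condition $E\cap(b\otimes\mathbf Q^{k-1})\ne0$ on a nonzero vector $b$ is the vanishing of certain minors, of degree $k-1$ in $b$. If they are not all identically zero, one of them is the required hypersurface.

Otherwise, take for $b$ the $i$-th basis vector. We find that the equations $u^{v_1}=\dots=u^{v_{s-k+2}}=1$ imply, for each $i<n$, a relation
$$\prod_{j\ge2}\Big(\frac{z_j-x_i}{z_1-x_i}\Big)^{c_j}=1,\qquad c\neq0 .$$
For given $z_j$, this leaves finitely many values of $x_i$. The $z_j$ have $k-2$ moduli under the affine group, and $\lambda$ adds one. So these equations define a subvariety of $H$ of small degree and of dimension at most $k-1\le n-3$. It contains $\xi$, and its image under $\alpha$ lies in a hypersurface of small degree. ∎

## 7 Reduction at a resonant prime

In this section and the next, $p$ is a prime, larger than a constant, which divides $\Delta$ exactly once. There is a unique set $S$ with $a_S>0$ and $p\mid a_S$. Write $a_S=pq$, so that $p\nmid q$. Fix $i_0\in S$ and $i_\infty\notin S$. The following lemma extends [Z2, Lemmas 8.2 and 9.2].

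**7.1 Lemma.** *Consider a unitary point of $\overline Y$, in residue characteristic $p$, with $L>0$. There are a nonempty set $J\subset\{1,\dots,k\}$ and integers $\kappa_0,\kappa_\infty\ge0$ with sum $\sum_Jm_j$, having the following properties. Put $j_0=\min J$, and use the coordinate in which $(x_{i_0},z_{j_0},x_{i_\infty})=(0,1,\infty)$.*

*i) The points $x_i$ are **inner** ($|z|<1$) for $i\in S$, and **outer** ($|z|>1$) otherwise. We have $|z_j|=1$ exactly for $j\in J$. For these $j$ we write $y_j=z_j$.*

*ii) If $\kappa_0=0$, the only inner marked point is $x_{i_0}$. Otherwise $S$ is partitioned into $\kappa_0+1$ blocks $T$. The inner marked points form corresponding **clusters**, each made of the $x_i$ $(i\in T)$ and of zeros of total order $|T|-1$. For $|\sigma|=e^{-L}$, the points of a cluster can be written*
$$\sigma^{1/\kappa_0}\,(c_T+\sigma^{\epsilon_T}w),\qquad \epsilon_T=-\frac{a_S}{\kappa_0a_T}.$$
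*The $c_T$ are integral with distinct reductions. If $|T|=1$, the term in $w$ is absent. Otherwise $\epsilon_T>0$ and the $w$ are integral, with distinct reductions if the point lies in $V(a)$. The same holds for the outer points, with $1/z$, $-a$, $\kappa_\infty$ and the complement of $S$.*

*iii) Put $\rho(y)=\operatorname{res}_0\big(z^{-\kappa_0-1}\prod_J(z-y_j)^{m_j}dz\big)$. If $\rho(\bar y)\ne0$, then $L=\log p$.*

**Proof.** By 4.1 i), $\ell$ vanishes on every edge not attached to $S$, and hence at every vertex. So $\Sigma$ has an edge $e$ attached to $S$. The function $\ell$ is not linear on $e$: it would then vanish identically, being zero at both ends, or zero at one end of a leg and bounded. By 4.1 ii), some zeros retract to the interior of $e$. They all retract to the unique point $o$ of $e$ where $|\beta|=1$. Let $J$ be their set of indices. Then $o$ is the Gauss point of our coordinate, which gives i).

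Let $-\kappa_0$ and $-\kappa_\infty$ be the slopes of $\ell$ leaving $o$. By 4.1 ii), $\kappa_0+\kappa_\infty=\sum_Jm_j$, and $L=\ell(o)$. If $e$ ends at $x_{i_0}$, then $\kappa_0=0$. Otherwise its inner end is a vertex $v$, at distance $L/\kappa_0$ from $o$. There $|\beta|\ne1$, so no zero retracts to $v$, and its valency is $\kappa_0+2$.

A vertex not on $e$, of valency $s$, receives zeros of total order $s-2>0$, so $|\beta|=1$ there. Two such vertices cannot be adjacent. Thus each of the other $\kappa_0+1$ edges at $v$ is a leg, or ends at a vertex all of whose other edges are legs. In the second case, $|\beta|=1$ at the far end forces $a_T<0$ and gives the edge the length $\epsilon_TL$. Together with Proposition 4.2, this proves ii).

At $o$, a multiple of $\omega$ reduces to the form appearing in iii). If that form has nonzero residue, then $\|\omega\|=|a_S|=1/p$ at $o$. ∎

We call $(J,\kappa_0)$ the **shape** of the point, and put $r=|J|-1$. Since $y_{j_0}=1$, the tuple $y$ has $r$ free coordinates. The reduction of $\beta/\beta(1)$ at $o$ is $z^{a_S}$, so $\bar y\in\mu_q^r$ for points of $V(a)$. The polynomial $\rho$ is nonzero modulo $p$, because $\pm\rho(1,\dots,1)$ is a binomial coefficient.

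**7.2 Proposition.** *i) Fix a shape and $\zeta\in\mu_q^r$ with $\rho(\zeta)\ne0$. Then $O(N^{k-1}q^{-r})$ points of $V(a)$ have this shape and $\bar y=\zeta$.*

*ii) The sum of $L$ over the points of $V(a)$ with $L>0$ and $\rho(\bar y)=0$ is $O(N^{k-1}q^{-1}\log p)$.*

**Proof.** Let $\mathbf T$ be the affinoid torus $|t_2|=\dots=|t_k|=1$ over $\mathbf C_p$, and put $t_1=1$. For a given shape, adjoin roots $\eta_j^q=t_j/t_{j_0}$ for $j\in J\setminus\{j_0\}$, and impose $|\rho(\eta)|=1$. The resulting affinoid $\mathbf T'$ is connected, since its reduction is a nonempty open subset of a torus. By Corollary 4.3, the pullback of $\overline Y$ to $\mathbf T'$ is finite and flat.

In this pullback, let $X$ be the set of Berkovich points of the given shape with $|y_j^p-\eta_j|<1$. It is defined by strict inequalities, so it is open. On $X$ we have $\rho(\bar y)^p=\rho(\bar\eta)\ne0$, hence $L=\log p$. The inner points then have absolute value at most $p^{-1/n}$, and the outer ones at least $p^{1/n}$. It follows that $|y_j^{a_S}-t_j/t_{j_0}|\le p^{-1/n}$, and so $|y_j^p-\eta_j|\le p^{-1/n}$. These non-strict inequalities also define $X$, so it is closed.

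Thus $X$ is finite and flat over $\mathbf T'$, of constant degree. A unitary point of the given shape with $\rho(\bar y)\ne0$ has exactly one lift to $X$. Let $t^*$ be a point of $\mathbf T$, over a larger field, with algebraically independent reductions. It has $q^r$ preimages in $\mathbf T'$. So $q^r\deg X\le\deg F$, which proves i).

For ii), let $\nu=\sum\log^+|f|$, where $f$ runs over all cross-ratios of the $x_i$. By Proposition 4.2, $\nu\ll\log p$ at unitary points. The sum of $\log^+|f|$ over a fiber $F^{-1}(t)$, with multiplicities, is the logarithm of the largest absolute value of a coefficient of the characteristic polynomial of $f$. These coefficients are Laurent polynomials in $t$, so they are largest at $t^*$. Hence
$$\sum_{F^{-1}(1)}\nu\ \le\sum_{F^{-1}(t^*)}\nu .$$

On $X$, the continuous function $\nu$ takes finitely many values by Lemma 7.1. Its sum $\nu_X$ over a fiber of $X\to\mathbf T'$ is therefore constant. Above $t^*$, a point with $L=0$ has $\nu=0$. Any other point above $t^*$ has $\rho(\bar y)\ne0$, since its $\bar y_j$ $(j\neq j_0)$ are algebraically independent. So the right side equals $\sum q^r\nu_X$, summed over the shapes, and it is $O(N^{k-1}\log p)$.

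On the left side, the points with $\rho(\bar y)\ne0$ already contribute $\sum(q^r-O(q^{r-1}))\nu_X$. The others thus contribute $O(N^{k-1}q^{-1}\log p)$. Finally, if $\rho(\bar y)=0$, then $\kappa_0,\kappa_\infty>0$, since otherwise $\rho$ is a monomial. The edge $e$ is then bounded, of length at least $L/n$, and so $L\le n\nu$. ∎

## 8 Wild ramification

For a vector $v$, write $v^{(p)}$ for the vector of $p$-th powers of its entries. A pair $(h,B)$, made of a column vector and an $r\times r$ matrix over $\overline{\mathbf F}_p$, is **cyclic** if $B$ is invertible and $h,\phi h,\dots,\phi^{r-1}h$ is a basis, where $\phi v=(B^{-1}v)^{(p)}$. Let $W$ be the ring of Witt vectors of $\overline{\mathbf F}_p$.

**8.1 Lemma.** *Let $\mathcal O$ be the ring of integers of a finite tame extension $K$ of $W[1/p]$. Let $G\in\mathcal O[[\pi_1,\dots,\pi_r]]^r$ have constant term $h$ and linear part $B$, with $(\bar h,\bar B)$ cyclic. Then every solution of*
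$$\pi^{(p)}+pG(\pi)=0,\qquad|\pi_j|<1,$$
*has at least $p^r$ conjugates over $K$.*

**Proof.** We may assume that $K$ contains $\varpi$ with $\varpi^{p-1}=-p$. A solution satisfies $|\pi_j|\le|p|^{1/p}$. By Lang's theorem, the row vectors with $\bar u=\bar u^{(p)}\bar B$ form an $\mathbf F_p$-space $M$ of dimension $r$, which spans $\overline{\mathbf F}_p^{\,r}$. By Hensel's lemma, each lifts to a solution of $u=u^{(p)}B$ in $\mathcal O^r$.

Let $\bar u\ne0$. If $\bar u^{(p)}v=0$, then $\bar u^{(p)}\phi v=(\bar u^{(p)}v)^p=0$. By cyclicity, $c=u^{(p)}h$ is therefore a unit. Put $P(X)=X^p+pX+pc$. Multiplying the equations by $u^{(p)}$ gives
$$|P(u\pi)|\le|p|^{1+2/p}<|\varpi|^p .$$
The roots of $P$ have valuation $1/p$, so $P$ is irreducible over $K$. For a root $X$, the polynomial $\varpi^{-p}P(X+\varpi T)$ reduces to $T^p-T$. Thus the differences of the roots, divided by $\varpi$, reduce to the elements of $\mathbf F_p$. By the displayed inequality, $u\pi$ is at distance less than $|\varpi|$ from one root.

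Hence, for $\gamma\in\operatorname{Gal}(\overline K/K)$, the number $u(\gamma\pi-\pi)/\varpi$ is integral with reduction in $\mathbf F_p$, and this reduction is nonzero for some $\gamma$. The vectors $u$ span $\mathcal O^r$, so the reduction $\chi(\gamma)$ of $(\gamma\pi-\pi)/\varpi$ is defined. Since $\gamma$ acts trivially on the residue field, $\chi$ is a homomorphism. No nonzero element of $M$ is orthogonal to its image under the pairing $M\times\operatorname{im}\chi\to\mathbf F_p$. So the image has at least $p^r$ elements. ∎

Fix a shape, and put
$$\omega_y=\frac{\prod_J(z-y_j)^{m_j}}{\rho(y)\,z^{\kappa_0+1}}\,dz,\qquad h_j(y)=\int_1^{y_j}\Big(\omega_y-\frac{dz}z\Big),\qquad P_j=\log y_j+h_j .$$
The $h_j$, and the entries of $B(y)=(y_l\,\partial P_j/\partial y_l)_{j,l\ne j_0}$, are rational functions over $\mathbf Z[1/n!]$. Their denominators involve only $\rho$ and the $y_j$. We call $\zeta\in\mu_q^r$ **ordinary** if its coordinates are distinct and different from $1$, if $\rho(\zeta)\ne0$, and if $(h(\zeta),B(\zeta))$ is cyclic. For $r=0$ these conditions always hold.

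**8.2 Proposition.** *If $\xi\in V(a)$ has $L>0$ and $\zeta=\bar y$ is ordinary, then the radius $1$ is admissible for $\xi$ at $p$.*

**Proof.** *The unknowns.* We use Lemma 7.1 with $\sigma=a_S$. A lone inner or outer point counts as a cluster. In each cluster choose a pole at which $w=0$, choosing $x_{i_0}$ and $x_{i_\infty}$ in their own clusters. For these two clusters $c_T=0$. Write $\sigma=\tau^e$, where $e$ is a common denominator, prime to $p$, of the exponents in 7.1 ii). Write $y_j=[\zeta_j](1+\pi_j)$, with $[\zeta_j]$ the Teichmüller lift.

Now regard $\tau$, the $\pi_j$ $(j\ne j_0)$, and the remaining $c_T$ and $w$ as variables. With one more variable $\gamma$, put
$$\omega=\sigma\gamma\,\frac{\prod_J(z-y_j)^{m_j}}{z^{\kappa_0+1}}\prod_{Q\ \rm inner}\Big(1-\frac Qz\Big)^{\operatorname{ord}Q}\prod_{Q\ \rm outer}\Big(1-\frac zQ\Big)^{\operatorname{ord}Q}dz ,$$
where $\operatorname{ord}x_i=-1$ and $\operatorname{ord}z_j=m_j$. At $\xi$, the value of $\gamma$ is a unit. Let $\beta$ still denote a function with divisor $\sum a_ix_i$. As coordinates on $B_p(1)$ we use $\sigma=\sum_S\alpha_i$ and $\alpha'=(\alpha_i-a_i)_{i\ne i_0,i_\infty}$.

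*The equations.* The form $\omega$ is a point of $Z$ with residues $\alpha$ if and only if:

1. the inner residues, divided by $\sigma$, add up to $1$;
2. in each cluster with variable $c_T$, the residues add up to $\sum_T\alpha_i$;
3. at each pole $x_i$ with variable $w$, the residue is $\alpha_i$;
4. $\beta(z_j)/\beta(1)=1$ for each zero lying in a cluster;
5. $\beta(y_j)/\beta(1)=1$ for $j\in J\setminus\{j_0\}$.

Expand $(\gamma,c,w)$ around lifts to $W$ of their reductions at $\xi$. The reductions in 7.1 ii) are distinct, and the exponents there make the powers of $\tau$ cancel. So the equations are power series over $W$. We describe them modulo $\tau$ on the inner side; the outer side is symmetric.

Equation 1 is $\gamma\rho(y)=1$. Equations 2 prescribe the residues of
$$\gamma\prod_J(-y_j)^{m_j}\,\frac{db}{\prod_T(b-c_T)} .$$
Equations 3 prescribe the residues of $\prod_Q(w-w_Q)^{\operatorname{ord}Q}dw$, taken over the cluster and multiplied by the preceding residue at $c_T$. Equations 4 and 5 are
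$$\prod_{T'\ne T}(c_T-c_{T'})^{a_{T'}}\prod_{i\in T}(w_{z_j}-w_{x_i})^{a_i}=1,\qquad(1+\pi_j)^{a_S}=1 .$$

The Jacobian of equations 1–4 in $(\gamma,c,w)$ is a square matrix, and it is invertible over $\overline{\mathbf F}_p$. Indeed, take a vector in its kernel. Equation 1 gives $\dot\gamma=0$. The form in $b$ has at most one zero, at infinity. So $\dot c$ is an infinitesimal scaling, by Proposition 2.2, or trivially when $\kappa_0=1$. The residues are homogeneous of degree $-\kappa_0$ in $c$, so $\dot c=0$. By equations 3 and 4 and Proposition 2.2 again, $\dot w$ is an infinitesimal scaling in each cluster. The left side of equation 4 is homogeneous of degree $a_T\not\equiv0$ in $w$, so $\dot w=0$.

By Hensel's lemma, equations 1–4 express $(\gamma,c,w)$ as elements of $W[[\tau,\alpha',\pi]]$. Modulo $(p,\tau,\alpha')$, equations 5 generate the ideal of the $\pi_j^p$. The quotient by equations 5 is thus free of rank $p^r$ over $W[[\tau,\alpha']]$. Let $U$ be the locus $\tau\ne0$ in its generic fiber. It is finite and flat of degree $ep^r$ over $B_p(1)\setminus\{\sigma=0\}$. The marked points are distinct on $U$, so $U$ maps to $Z$ over $W[1/p]$, and the image contains $\xi$.

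*The fiber above $a$.* The polynomial $\tau^e-a_S$ is Eisenstein. It remains to show that the $p^r$ points above $\mathcal O=W[\tau]/(\tau^e-a_S)$, $\alpha'=0$, are conjugate.

Over $\mathcal O[[\pi]]$, equations 1–3 give $\omega=d\beta/\beta$. In the Laurent expansion of $\omega/a_S$ on $|z|=1$, the coefficient of $z^l\,dz/z$ is integral, of valuation at least $|l|/n-1$. For $p>2n$, this exceeds the valuation of $l$ whenever $p\mid l\neq0$. So $\omega/a_S-dz/z=d\Psi$, where $\Psi$ has coefficients in $\mathcal O[[\pi]]$ and reduces to the Laurent polynomial primitive of $\omega_y-dz/z$. Hence $\beta$ is proportional to $z^{a_S}\exp(a_S\Psi)$ on $|z|=1$.

Put $H_j=\Psi(y_j)-\Psi(1)$, which reduces to $h_j(y)$. Taking $q$-th roots in equations 5, we obtain
$$(1+\pi_j)^p=\exp(-pH_j).$$
This has the form $\pi_j^p+pG_j=0$, where $G_j$ reduces to $h_j(y)+\pi_j+O(\pi_j^2)$. The constant and linear terms of $G$ reduce to $h(\zeta)$ and $B(\zeta)$. Lemma 8.1 concludes the proof. ∎

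We now show that most $\zeta$ are ordinary.

**8.3 Lemma.** *Let $r\ge1$. There is a nonzero integer polynomial $Q$ in $r^2$ variables, depending only on the shape, such that $\zeta$ is ordinary whenever $Q(\zeta,\zeta^{(p)},\dots,\zeta^{(p^{r-1})})\ne0$.*

**Proof.** We first work over $\mathbf C$, on the torus $\mathbf G_m^J/\mathbf G_m$, where $\rho\ne0$. The residues of $\omega_y$ are constant and $P_j=\int_1^{y_j}\omega_y$. By Lemma 2.1, $dP$ is injective where the $y_j$ are distinct. So $\det B\ne0$. By the same lemma, $dP$ is injective on the tangent space of a diagonal $y_j=y_l$ at a general point of that diagonal.

We claim that the entries of $B^{-1}h$ are linearly independent over $\mathbf C$. They are the logarithmic components of the vector field $X$ defined by $dP_j(X)=h_j$. A linear relation between them can be written
$$\sum_Jc_j\,d\log y_j(X)=0,\qquad\sum_Jc_j=0 .$$
Let $y$ tend to a general point of a diagonal, and put $\epsilon=y_j-y_l$. For a suitable branch, $P_j-P_l$ vanishes to order $m_j+m_l+1\ge3$ in $\epsilon$. Hence $d(P_j-P_l)=O(\epsilon^2)$. Its value on $X$ is $h_j-h_l=-\log(y_j/y_l)+O(\epsilon^3)$, which has the exact order of $\epsilon$. So $\|X\|\to\infty$.

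Since $dP(X)$ stays bounded, a limit of $X/\|X\|$ lies in the kernel of $dP$. That kernel has dimension at most one. It contains the vector $\dot y_j=m_l$, $\dot y_l=-m_j$, which does not change $\omega_y$ to first order. The relation therefore gives $c_jm_l=c_lm_j$ for all $j,l$. With $\sum c_j=0$, this forces $c=0$ and proves the claim.

Take independent points $y^0,\dots,y^{r-1}$, and consider the $r$ vectors
$$B(y^1)^{-1}\cdots B(y^i)^{-1}h(y^i),\qquad0\le i<r .$$
By the claim, the points can be chosen successively so that each vector lies outside the span of the preceding ones. The determinant of these vectors is thus a nonzero rational function. In characteristic $p$, at $y^i=\zeta^{(p^i)}$, the vectors become $\phi^ih(\zeta)$. Take for $Q$ the product of the numerators of this determinant and of $\det B(y^0)$, of $\rho(y^0)$, and of the differences $y^0_j-y^0_l$. ∎

Let $C_0$ bound $k$ and the degrees of the finitely many polynomials $Q$. Consider the condition
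$$(*)\qquad \gcd(q,f(p))\le\sqrt q\quad\text{for every nonzero } f\in\mathbf Z[T]\text{ with degree and coefficients bounded by }C_0 .$$

**8.4 Proposition.** *There is a constant $c>0$ with the following property. If $(*)$ holds, the points of $V(a)$ have admissible radii $R_p(\xi)\le1$ with*
$$\sum_{\xi\in V(a)}\log\frac1{R_p(\xi)}\ll N^{k-1}q^{-c}\log p .$$

**Proof.** We first show that a proportion $O(q^{-c})$ of $\mu_q^r$ is not ordinary, using a device from [C+]. We may assume $q>1$. Consider a nontrivial sum $G(\zeta)=\sum_{i=1}^tc_i\zeta^{e_i}$ on $\mu_q$, where $\gcd(q,e_i-e_j)\le\sqrt q$ for $i\ne j$.

Dirichlet's theorem gives $1\le d<\sqrt q$ such that each $de_i$ is congruent modulo $q$ to an integer of size $O(q^{1-1/(2t)})$. By the gcd condition these integers are distinct. So for each $\zeta_0\in\mu_q$, the function $G(\zeta_0\zeta^d)$ is a nonzero Laurent polynomial in $\zeta$ with $O(q^{1-1/(2t)})$ roots. Averaging over $\zeta_0$, we see that $G$ vanishes on a proportion $O(q^{-1/(2t)})$ of $\mu_q$.

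Since $p$ is large, $Q$ is nonzero modulo $p$. As a function of one coordinate of $\zeta$, the expression in Lemma 8.3 is a sum of this kind, by $(*)$. One of its coefficients is a nonzero expression of the same form in the other coordinates. Induction on the number of coordinates proves the assertion.

Take $R_p=1$ if $L=0$ or if $\bar y$ is ordinary, and $R_p=e^{-CL}$ otherwise. These radii are admissible by Corollary 4.4 and Proposition 8.2. By 7.2 i), there are $O(N^{k-1}q^{-c})$ points with $\rho(\bar y)\ne0$ and $\bar y$ not ordinary, and each has $L=\log p$. The points with $\rho(\bar y)=0$ are handled by 7.2 ii). ∎

**8.5 Example.** Consider trees with three black vertices and two white vertices of valency two, and let $p$ divide the degree. There is only one shape: $J=\{1,2\}$ and $\kappa_0=2$. We find
$$\omega_y=\frac{(z-1)(z-y)}{z^3}\,dz,\qquad h=\frac{1-y^2}{2y},\qquad B=-\frac{(y-1)^2}{2y}.$$
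Every $\zeta\ne\pm1$ is ordinary.

## 9 Regular primes, proof of the theorem

Fix $\varepsilon>0$. A prime divisor of $\Delta$ is **regular** if it satisfies the hypotheses of §7, condition $(*)$, and $q\ge N^\varepsilon$. Put
$$I(a)=\sum_{p\ \text{not regular}}\operatorname{ord}_p(\Delta)\log p .$$

**9.1 Lemma.** *The sum of $I(a)$ over the balanced types is at most $(C\varepsilon+o(1))N^{n-1}\log N$.*

**Proof.** We count proportions among all types of size at most $N$. A form $a_T$ takes a given value with proportion $O(1/N)$. Two different factors of $\Delta$ take a given pair of values with proportion $O(1/N^2)$. On balanced types these values are nonzero and $O(N)$. So $d\mid a_T$ has proportion $O(1/d)$, and $p$ divides two factors with proportion $O(1/p^2)$.

It follows that the bounded primes, and the primes with $p^2\mid\Delta$, contribute $O(1)$ on average. Among the remaining primes, those with $q<N^\varepsilon$ lie between $\delta N^{1-\varepsilon}$ and $nN$. They contribute $\ll\sum\log p/p\ll\varepsilon\log N+1$.

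Finally, suppose that $q\ge N^\varepsilon$ and that $(*)$ fails. Then $pd\mid a_S$ for some divisor $d>N^{\varepsilon/2}$ of one of the nonzero integers $f(p)$. For each $p$ there are $N^{o(1)}$ such divisors. These primes contribute $N^{o(1)-\varepsilon/2}=o(1)$. ∎

**Proof of Theorem 1.1.** Conjugate dessins have conjugate tuples $\theta$, so only the converse needs proof.

The types that are not balanced have proportion tending to $0$ with $\delta$, in the limit $N\to\infty$. By Lemma 9.1, the balanced types with $I(a)>\sqrt\varepsilon\log N$ have proportion at most $C\sqrt\varepsilon+o(1)$. Discard both sets, and the types excluded in Proposition 6.1. Let $O$ be a Galois orbit in $V(a)$ for a remaining type. Then $|O|\ge N^{k-1}(\log N)^{-C_1}$ for some constant $C_1$.

At infinity we use the radii of Proposition 5.1. By 5.1 i), a proportion $O(1/\log N)$ of $O$ has $\eta\le(\log N)^{-C_1-1}$, and $\eta\gg1/N$ throughout. So the infinite place contributes at least $\log N-O(\log\log N)$ to $c(O)$.

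At the regular primes we use Proposition 8.4. Their total contribution is, in absolute value,
$$\ll(\log N)^{C_1}N^{-c\varepsilon}\log|\Delta|=o(1).$$

At all other primes we use Corollary 4.4. By 4.1 i), they contribute at least $-C\,I(a)-C$.

Altogether,
$$c(O)\ \ge\ (1-C\sqrt\varepsilon-o(1))\log N ,$$
where $C$ does not depend on $\varepsilon$. For small $\varepsilon$ and large $N$, this is positive for every orbit. By Propositions 2.3 and 3.1, each $Z_\theta$ meets at most one orbit. If two marked dessins have conjugate tuples $\theta$, their orbits meet the same $Z_\theta$, and therefore coincide. Letting $N\to\infty$, then $\varepsilon\to0$, and finally $\delta\to0$ completes the proof. ∎
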